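# Neutron star sensitivities beyond leading order in velocity in Einstein-Æther theory and Hořava gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Einstein-Æther theory and low-energy Hořava gravity, the mass of a compact star depends on its velocity relative to the preferred frame. Only the first Taylor coefficient of this dependence, the sensitivity $\sigma$, has been calculated so far. The second, $\sigma'$, already enters the first post-Newtonian equations used in pulsar timing. We calculate it throughout the parameter space that remains viable after GW170817, at first order in the small coupling $c_a$. For a star of any compactness, we show that $\sigma'$ is an explicit radial integral over the solution at *linear* order in velocity. We evaluate it analytically through second order in compactness for any equation of state. In the weak field, $\sigma'$ is opposite in sign to $\sigma$ and four to five times larger. We also obtain the mass to all orders in velocity, in closed form at leading order in compactness, and through third order when the scalar mode is luminal. These results fix the last undetermined body parameter in the first post-Newtonian dynamics of non-spinning neutron star binaries.

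## I. INTRODUCTION

At the start of the last century, rival models of the electron were compared by asking how its mass varies with its speed. The question has a modern counterpart for stars. In General Relativity (GR), the rest mass of a star does not depend on its motion. If gravity has a preferred frame, the binding energy depends on the velocity through that frame, and so does the mass. Binary pulsars are the natural place to look for the effect.

### A. Lorentz-Violating Gravity

Einstein-Æther theory [1] describes the preferred frame with a unit timelike vector, the Æther. Khronometric theory, the low-energy limit of Hořava gravity [2], requires this vector to be hypersurface-orthogonal. Following Eardley [3], Foster [4] modeled a compact body in these theories by

$$
S_{\rm pp}=-\int \tilde m(\gamma)\,d\tau,\qquad 
\tilde m(\gamma)=\tilde m(1)\Big[1+\sigma(1-\gamma)+\tfrac12\sigma'(1-\gamma)^2+\dots\Big],\tag{1}
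$$

where $\gamma=(1-v^2)^{-1/2}$ is its Lorentz factor relative to the Æther.

The coefficient $\sigma$ is well studied. Foster found its weak-field limit. Yagi, Blas, Barausse and Yunes [5] computed it numerically for neutron stars (NSs) and used it to derive binary pulsar constraints. Barausse [6] and Gupta *et al.* [7] treated the couplings allowed after GW170817, and the latter gave a third-order expansion in compactness for the Tolman VII density profile. Black hole values were obtained in Refs. [8, 9].

The coefficient $\sigma'$ enters the equations of motion at first post-Newtonian (1PN) order [4, 7, 10]. It therefore appears in the periastron advance and in the preferred-frame parameters of the recent timing model of Ref. [11]. It also appears in the radiation reaction [12]. To our knowledge it has not been calculated for any body. Reference [5] left this as an open problem and expected it to require moving-star solutions at higher order in velocity.

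### B. Executive Summary

We set $c_\sigma=0$, as GW170817 requires, and work at first order in $c_a\lesssim6\times10^{-6}$. The other couplings enter through two numbers $x,y\in[0,1]$, which are essentially the inverse squared speeds of the scalar and vector modes. We write $\epsilon=1-x$.

1. *Strong field.* No higher-order solution is needed. For any static star, $\sigma'$ is the integral (18) over the solution of the four linear ordinary differential equations (15). There is no expansion in compactness.

2. *All velocities.* For a weakly gravitating star with GR mass $M$ and binding energy $\Omega<0$,
$$
\tilde m(\gamma)=M-\frac{c_a}{2}|\Omega|\,(2\gamma^2-1)^2\,\mathcal A\big(\epsilon(\gamma^2-1)\big),\qquad \mathcal A(s)\equiv\frac{\arctan\sqrt s}{\sqrt s}.\tag{2}
$$
This gives every coefficient in Eq. (1).

3. *Higher orders in compactness.* Equations (29) and (30) give $\sigma$ and $\sigma'$ through second order for any equation of state (EoS). For $x=1$, where the largest values of $c_a$ are allowed, Eq. (33) gives the whole function $\tilde m(\gamma)$ through third order.

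The parts of these results that concern $\sigma$ reproduce the published coefficients of Refs. [4, 7]. The new second-order coefficient of $\sigma'$ is checked by an independent calculation.

The advance is in the theoretical prediction. We do not tighten the numerical bound on $c_a$, and we have not integrated Eq. (15) numerically for tabulated EoSs.

### C. Layout and Conventions

Section II defines the theories, and Sec. III expresses $\tilde m(\gamma)$ as an extremum. Section IV derives the strong-field formula, and Sec. V the analytic results. Section VI treats pulsar observables, and Sec. VII concludes. Two appendices contain the algebra and the independent check.

We use $G=c=1$ and signature $(-,+,+,+)$. The compactness is $C=M/R$, where $R$ is the stellar radius. We define

$$\zeta\equiv\gamma^2-1 .$$

## II. MODIFIED GRAVITY THEORIES

### A. Einstein-Æther Theory

In terms of the acceleration, expansion, shear and twist of the Æther $U^\mu$, the action is [13]

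$$
S=\frac1{16\pi}\int\!\sqrt{-g}\,\Big[R+c_a a^2-\frac{c_\theta}{3}\theta^2-c_\sigma\sigma_{\mu\nu}\sigma^{\mu\nu}-c_\omega\omega^2\Big]d^4x+S_{\rm mat},\tag{3}
$$

where $\omega^2=\omega_{\mu\nu}\omega^{\mu\nu}$ and matter couples only to the metric. GW170817 gives $|c_\sigma|\lesssim10^{-15}$ [14], so we set $c_\sigma=0$ and define

$$
x=\frac{3c_a}{c_\theta},\qquad y=\frac{2c_a}{c_\omega}.\tag{4}
$$

The vector and scalar speeds are $c_V^2=1/y$ and $c_S^2=(1-c_a/2)/[x(1+c_\theta/2)]$. Stability and the absence of Cherenkov radiation [15] require $c_a>0$ and $0\le x,y\le1$.

At first order in $c_a$, the preferred-frame parameters [16] are $\alpha_1=-4c_a$ and $\alpha_2=-\epsilon c_a/2$. The pulsar triple system gives $|\alpha_1|<2.4\times10^{-5}$ [7]. The solar spin gives $|\alpha_2|<2.4\times10^{-7}$ [17], so $c_a$ can reach its upper limit only near $x=1$.

With these definitions,

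$$
S=S_{\rm GR}+\frac{c_a}{16\pi}\int\!\sqrt{-g}\,\Big[a^2-\frac{\theta^2}{x}-\frac{2\omega^2}{y}\Big]d^4x .\tag{5}
$$

The limit $x\to0$ is regular, because $-\theta^2/x$ is the extremum of $x\Xi^2-2\Xi\theta$ over an auxiliary field $\Xi$. The same holds for $y\to0$. An expansion in $c_a$ at fixed $x$ and $y$ therefore does not assume that $c_\theta$ or $c_\omega$ is small.

### B. Khronometric Theory

Khronometric theory is the twist-free limit $y=0$ [13]. Its usual couplings are $\alpha=c_a$, $\beta=c_\sigma=0$ and $\lambda=c_\theta/3$. Every result below applies to it on setting $y=0$ and $x=\alpha/\lambda$.

## III. THE MASS FUNCTION AND THE SENSITIVITY PARAMETERS

### A. A Strong-Field Route

Consider a stable, non-spinning star at rest in a stationary Æther flow with asymptotic speed $v$. Then $\tilde m(\gamma)$ is minus the on-shell Lagrangian at fixed baryon number and entropy.

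This identification was used at order $v^2$ in Sec. III B of Ref. [5], following Ref. [18], and the argument holds at any $v$. A change of $v$ changes the on-shell Lagrangian only by a surface integral at infinity, which depends on the $1/r$ tails of the fields. The point particle (1) is defined to have the same tails as the star. Its on-shell Lagrangian is $-\tilde m(\gamma)$, since its self-field only renormalizes $\tilde m$.

The GR star is a stationary point of $S_{\rm GR}$. Its deformation by the Æther thus affects the on-shell Lagrangian only at order $c_a^2$, and

$$
\tilde m(\gamma)=M-\frac{c_a}{16\pi}F+O(c_a^2).\tag{6}
$$

Here $F$ is the spatial integral in Eq. (5), evaluated on the GR metric and extremized over the Æther. This is the decoupling limit, which Refs. [8, 9] applied to black holes at linear order in $v$.

### B. The Æther Functional

Write the metric as $ds^2=-e^{2\nu}dt^2+h_{ij}dx^idx^j$. Any stationary Æther can be written as

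$$
U_\mu dx^\mu=-e^{\chi}\big(dt+v\,e^{-\nu}V_i\,dx^i\big),\qquad 
\chi=\nu-\tfrac12\ln(1-v^2q),\qquad q=\mathbf V^2,\tag{7}
$$

with $\mathbf V\to\hat{\mathbf z}$ at infinity. Using $h_{ij}$ for vector operations, define

$$
\begin{gathered}
D=e^{-\nu}\nabla\!\cdot(e^{\nu}\mathbf V),\qquad \mathbf b=e^{\nu}\nabla\!\times(e^{-\nu}\mathbf V),\\
\mathbf E=\tfrac12\nabla q+\mathbf b\times\mathbf V,\qquad Z=\frac{v^2}{1-v^2q}=\frac{\zeta}{1+\zeta(1-q)} .
\end{gathered}\tag{8}
$$

Equation (7) gives $dU=d\chi\wedge U-ve^\chi\,d(e^{-\nu}V)$. Contracting with $U^\mu$ shows that $a_\mu$ is the projection of the spatial covector $\nabla\nu+Z\mathbf E$ orthogonal to $U^\mu$. The twist is half the projection of the second term in $dU$. Hence

$$
\begin{aligned}
a^2&=|\nabla\nu+Z\mathbf E|^2+Z\,(\mathbf V\!\cdot\!\nabla\nu+Z\,\mathbf V\!\cdot\!\mathbf E)^2,\\
\theta^2&=Z\,(D+Z\,\mathbf V\!\cdot\!\mathbf E)^2,\\
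2\omega^2&=Z\,\big(\mathbf b^2+Z|\mathbf V\times\mathbf b|^2\big).
\end{aligned}\tag{9}
$$

The functional is therefore exactly cubic in $Z$:

$$
F=\int e^\nu\sqrt h\,\Big[|\nabla\nu|^2+Z\mathcal L_1+Z^2\mathcal L_2+Z^3\big(1-\tfrac1x\big)(\mathbf V\!\cdot\!\mathbf E)^2\Big]d^3x,\tag{10}
$$

$$
\begin{aligned}
\mathcal L_1&=2\nabla\nu\cdot\mathbf E+(\mathbf V\!\cdot\!\nabla\nu)^2-D^2/x-\mathbf b^2/y,\\
\mathcal L_2&=\mathbf E^2+2(\mathbf V\!\cdot\!\mathbf E)\,(\mathbf V\!\cdot\!\nabla\nu-D/x)-|\mathbf V\times\mathbf b|^2/y .
\end{aligned}\tag{11}
$$

Now expand $\mathbf V=\mathbf V_0+\zeta\mathbf V_1+\dots$ and $F=F_0+\zeta F_1+\zeta^2F_2+\dots$. The field $\mathbf V_0$ is the solution at linear order in velocity, and it extremizes the integral of $\mathcal L_1$.

The correction $\mathbf V_1$ enters $F_2$ only through the first variation of that integral. The bulk part of the variation vanishes by the equation for $\mathbf V_0$. The surface part vanishes because $\mathbf V_1=O(1/r)$ multiplies momenta of order $1/r^2$. This is the mechanism behind Wigner's $2n+1$ theorem in perturbation theory [19]. Thus

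$$
F_1=\int e^\nu\sqrt h\,\mathcal L_1\,d^3x,\qquad 
F_2=\int e^\nu\sqrt h\,\big[\mathcal L_2-(1-q)\mathcal L_1\big]d^3x,\tag{12}
$$

both evaluated on $\mathbf V_0$. Since $\zeta=2(\gamma-1)+(\gamma-1)^2$, comparison with Eq. (1) gives

$$
\sigma=\frac{c_aF_1}{8\pi M},\qquad \sigma'=-\frac{c_a(F_1+4F_2)}{8\pi M}.\tag{13}
$$

## IV. NEUTRON STAR SOLUTIONS

### A. Ansatz and Field Equations

Let $ds^2=-N^2dt^2+d\ell^2+r^2(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2)$ with $N=e^\nu$, and let a dot denote $d/d\ell$. For a star with density $\rho$, pressure $P$ and enclosed mass $m(r)$,

$$\dot r=\sqrt{1-2m/r},\qquad \dot\nu=\frac{m+4\pi r^3P}{r^2\dot r}.$$

The boundary condition selects the dipole, so

$$
\mathbf V_0=A\cos\vartheta\,\mathbf e_r-B\sin\vartheta\,\mathbf e_\vartheta,\qquad D=x\,\xi\cos\vartheta,\qquad \mathbf b=y\,\psi\sin\vartheta\,\mathbf e_\varphi .\tag{14}
$$

The radial functions obey

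$$
\begin{aligned}
\dot A&=-(\dot\nu+2\dot r/r)A+2B/r+x\xi,\\
\dot B&=A/r-(\dot r/r-\dot\nu)B-y\psi,\\
\dot\xi&=\big[4\pi(\rho+3P)-\dot\nu^2\big]A+2(\psi-\dot\nu B)/r,\\
\dot\psi&=-(\dot r/r+2\dot\nu)\psi+(\xi+\dot\nu A)/r-2\dot\nu(\dot r/r-\dot\nu)B .
\end{aligned}\tag{15}
$$

The first two equations are the definitions of $D$ and $\mathbf b$. The last two follow by varying $A$ and $B$ in Eq. (17) below and using $(Nr^2\dot\nu)^{\textstyle\cdot}=4\pi Nr^2(\rho+3P)$. The system is regular at $x=0$ and at $y=0$.

Solutions that are regular at the center have two free constants, $A_c$ and $\psi_c$:

$$A\simeq B\simeq A_c,\qquad \psi\simeq\psi_c r,\qquad \xi\simeq\big[2\psi_c+\tfrac{4\pi}{3}(\rho_c+3P_c)A_c\big]r .$$

They are fixed by removing the one mode that grows at infinity and requiring $A,B\to1$. This is the decoupling limit of the boundary value problem solved in Refs. [5, 7]. As there, we assume that it is nondegenerate. For small $C$, this follows from Eq. (22) below.

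### B. Strong-Field Sensitivities

From Eq. (8),

$$\mathbf E=(E_1\cos^2\!\vartheta+E_2\sin^2\!\vartheta)\,\mathbf e_r+E_3\sin\vartheta\cos\vartheta\,\mathbf e_\vartheta,\qquad \mathcal L_1=\Pi_1\cos^2\!\vartheta+\Pi_2\sin^2\!\vartheta,$$

where

$$
\begin{gathered}
E_1=A\dot A,\qquad E_2=B\Big[\frac Ar-\Big(\frac{\dot r}{r}-\dot\nu\Big)B\Big],\qquad E_3=\frac{B^2-A^2}{r}+y\psi A,\\
\Pi_1=2\dot\nu E_1+\dot\nu^2A^2-x\xi^2,\qquad \Pi_2=2\dot\nu E_2-y\psi^2 .
\end{gathered}\tag{16}
$$

The angular averages of $\cos^4\!\vartheta$, $\cos^2\!\vartheta\sin^2\!\vartheta$ and $\sin^4\!\vartheta$ are $3/15$, $2/15$ and $8/15$. Equations (12) and (13) then give

$$
\sigma=\frac{c_a}{6M}\int_0^\infty Nr^2\,(\Pi_1+2\Pi_2)\,d\ell,\tag{17}
$$

$$
\boxed{\begin{aligned}
\sigma'=3\sigma-\frac{2c_a}{15M}\int_0^\infty Nr^2\Big\{&3E_1^2+4E_1E_2+8E_2^2+2E_3^2\\
&+2(\dot\nu A-\xi)(3AE_1+2AE_2-2BE_3)\\
&+(3A^2+2B^2)\,\Pi_1+(2A^2+8B^2)(\Pi_2-y\psi^2)\Big\}\,d\ell .
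\end{aligned}}\tag{18}
$$

Equation (18) holds for any compactness, any EoS and all viable $x$ and $y$. Its corrections are $O(c_a^2)$.

## V. ANALYTIC SENSITIVITIES

We now expand in compactness at fixed velocity, assuming $\gamma^2C\ll1$. In this section, vector operations refer to the conformal metric $\bar h_{ij}=e^{2\nu}h_{ij}$. Define $W_i=e^{-\nu}V_i$, $\mathbf H=\nabla\times\mathbf W$ and $\Lambda=v^2e^{2\chi+2\nu}$. Equation (9) gives

$$
\begin{aligned}
F=\int\!\sqrt{\bar h}\,\Big\{&|\nabla\chi+\Lambda\mathbf H\times\mathbf W|^2+\Lambda(\mathbf W\!\cdot\!\nabla\chi)^2-\frac\Lambda x(\nabla\!\cdot\!\mathbf W+\mathbf W\!\cdot\!\nabla\chi)^2\\
&-\frac\Lambda y\big(\mathbf H^2+\Lambda|\mathbf W\times\mathbf H|^2\big)\Big\}d^3x,
\end{aligned}\tag{19}
$$

with $\chi=\nu-\frac12\ln(1-v^2e^{4\nu}\mathbf W^2)$.

We use harmonic coordinates and write $\bar h^{ij}=\delta_{ij}+k_{ij}$. Subscripts on scalars denote derivatives. The static Einstein equations are $\Delta\nu=4\pi(\rho+3P)e^{-2\nu}$ and $\bar R_{ij}=2\nu_i\nu_j-16\pi Pe^{-2\nu}\bar h_{ij}$. Hence $k_{ij}=O(C^2)$, and at that order

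$$
\Delta k_{ij}=4\nu_i\nu_j-32\pi P\delta_{ij},\qquad \partial_jk_{ij}=\tfrac12\partial_ik_{jj}.\tag{20}
$$

The part $F^{(n)}$ of order $\nu^n$ contributes to $\tilde m/M$ at order $C^{n-1}$.

### A. Leading Order

Put $\mathbf W=\hat{\mathbf z}+\boldsymbol\delta$. Then $\chi=\ln\gamma+\chi_1+\chi_2+\dots$, with $\chi_1=(1+2\zeta)\nu+\zeta\delta_z$, and

$$
\begin{aligned}
F^{(2)}=\int\Big\{&|\nabla\chi_1+\zeta\mathbf H\times\hat{\mathbf z}|^2+\zeta(\partial_z\chi_1)^2-\frac\zeta x(\nabla\!\cdot\!\boldsymbol\delta+\partial_z\chi_1)^2\\
&-\frac\zeta y\big(\mathbf H^2+\zeta|\hat{\mathbf z}\times\mathbf H|^2\big)\Big\}d^3x .
\end{aligned}\tag{21}
$$

For a Fourier mode with wave vector $\mathbf p$, let $\tilde{\mathbf p}=(\mathbf p_\perp,\gamma p_z)$ and $\mathbf d=(\boldsymbol\delta_\perp,\gamma\delta_z)$. The part of Eq. (21) that is quadratic in $\boldsymbol\delta$ is

$$
\zeta\Big[\zeta p_z^2|\mathbf d|^2-\frac{|\tilde{\mathbf p}\cdot\mathbf d|^2}{x}-\frac{|\tilde{\mathbf p}\times\mathbf d|^2}{y}\Big].\tag{22}
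$$

This is negative definite, because $\zeta p_z^2<\tilde p^2$ and $x,y\le1$. The extremum is therefore unique. It is

$$
\boldsymbol\delta=\nabla\eta,\qquad \Delta\eta=-\epsilon\,\partial_z\chi_1,\qquad(\Delta+\epsilon\zeta\partial_z^2)\chi_1=(1+2\zeta)\Delta\nu .\tag{23}
$$

To verify this, vary $\boldsymbol\delta$ by $\mathbf f$ and use $(\nabla\times\mathbf f)\times\hat{\mathbf z}=\partial_z\mathbf f-\nabla f_z$. The variation reduces to $2\zeta\int(\nabla\chi_1\cdot\partial_z\mathbf f-\partial_z\chi_1\nabla\cdot\mathbf f)$, which vanishes after integration by parts.

On the solution, $F^{(2)}=\int[|\nabla\chi_1|^2+\epsilon\zeta(\partial_z\chi_1)^2]$. In Fourier space this is $\int|\nabla\nu|^2$ weighted by $(1+2\zeta)^2/(1+\epsilon\zeta\mu^2)$, where $\mu=p_z/p$. Since $\nu$ is spherical, we can average over $\mu$:

$$
F^{(2)}=8\pi\mathcal E\,(1+2\zeta)^2\mathcal A(\epsilon\zeta),\qquad 
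\mathcal E\equiv\frac{F_0}{8\pi}=\frac12\int_0^\infty Nr^2\dot\nu^2\,d\ell .\tag{24}
$$

At leading order $\mathcal E=|\Omega|$, which proves Eq. (2). Its expansion gives

$$
\sigma=c_a\Big(4-\frac\epsilon3\Big)\frac{|\Omega|}{M},\qquad 
\sigma'=-c_a\Big(20-\frac{17\epsilon}{3}+\frac{4\epsilon^2}{5}\Big)\frac{|\Omega|}{M}.\tag{25}
$$

The first expression is Foster's result $\sigma=(\alpha_1-\frac23\alpha_2)\Omega/M$ [4]. The second is new. The ratio $\sigma'/\sigma$ is independent of the EoS, and runs from $-5$ at $x=1$ to $-227/55$ at $x=0$.

### B. Second Order

The field $\mathbf W=\nabla(z+\eta)$ differs from the true solution by $O(C^2)$. Because $F$ is stationary, this field gives $F^{(3)}$ exactly. In particular, $y$ does not appear at this order. Expanding $\chi$ gives

$$
\chi_2=\zeta\Big(4\nu^2+4\nu\eta_z+\tfrac12|\nabla\eta|^2+\tfrac12k_{zz}\Big)+\zeta^2(2\nu+\eta_z)^2 .\tag{26}
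$$

In harmonic coordinates, $\nabla\cdot\mathbf W=-\epsilon\,\partial_z\chi_1$ through second order. The second-order part of $\mathbf W\cdot\nabla\chi$ then cancels between the second and third terms of Eq. (19). Using $\Lambda=\zeta[1+2(\chi_1+\nu)+\dots]$, we find

$$
F^{(3)}=2\int\big[-\chi_2\Delta\chi_1+\epsilon\zeta(\chi_1+\nu)(\partial_z\chi_1)^2\big]d^3x ,\tag{27}
$$

which holds at any velocity.

Let $\tau(r)$ be $\nu(r)$ minus its volume average inside radius $r$, and define the Newtonian integrals

$$
I_1=\int\!\rho\,\nu^2d^3x,\qquad I_2=\frac1{4\pi}\int\!\tau|\nabla\nu|^2d^3x,\qquad I_3=\frac13\int\!\rho\,(\nu^2+2\tau^2)\,d^3x .\tag{28}
$$

Appendix A expands Eq. (27) through order $\zeta^2$. The result is

$$
\frac{M\sigma}{c_a}=\Big(4-\frac\epsilon3\Big)\mathcal E-(4-\epsilon)I_1-\frac83I_2-\frac{\epsilon^2}{6}I_3+O(MC^3),\tag{29}
$$

$$
\boxed{\begin{aligned}
\frac{M\sigma'}{c_a}={}&-\Big(20-\frac{17\epsilon}{3}+\frac{4\epsilon^2}{5}\Big)\mathcal E+\Big(52-\frac{79\epsilon}{3}+\frac{62\epsilon^2}{15}-\frac{2\epsilon^3}{45}\Big)I_1\\
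&+\Big(24-\frac{64\epsilon}{15}-\frac{16\epsilon^2}{15}+\frac{8\epsilon^3}{45}\Big)I_2+\Big(\frac{47\epsilon^2}{10}-\frac{16\epsilon^3}{15}\Big)I_3+O(MC^3).
\end{aligned}}\tag{30}
$$

Here $\mathcal E$ is needed through second order:

$$\mathcal E\simeq\frac12\int_0^\infty \frac{m^2}{r^2}\Big(1+\nu+\frac{3m}{r}+\frac{8\pi r^3P}{m}\Big)dr .$$

### C. Third Order for a Luminal Scalar Mode

For $x=1$ we have $\eta=0$, so the Æther is nearly orthogonal to the slices $t+vz={\rm const}$ of harmonic coordinates. For $\mathbf W=\nabla z$, both $\mathbf H$ and $\nabla\cdot\mathbf W$ vanish, and Eq. (19) reduces exactly to

$$
F_h=\int\!\sqrt{\bar h}\,|\nabla\chi_h|^2d^3x,\qquad \chi_h=\nu-\tfrac12\ln\big(1-v^2e^{4\nu}\bar h^{zz}\big).\tag{31}
$$

Under $\mathbf W\to\mathbf W+\mathbf f$, we have $\delta\chi=\Lambda\mathbf W\cdot\mathbf f$. The first variation about this field is

$$
\delta F=2\int\mathbf f\cdot\big[-\Lambda\mathbf W\Delta\chi+\nabla\times(\Lambda\mathbf W\times\nabla\chi)+\nabla(\Lambda\mathbf W\!\cdot\!\nabla\chi)\big]d^3x .
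$$

Through second order in $\nu$, the vector $\mathbf W$ is constant and $\Lambda\nabla\chi$ is a gradient. The last two terms then sum to $\hat{\mathbf z}\,\nabla\cdot(\Lambda\nabla\chi)$, so

$$
\delta F=2\int f_z\,\nabla\Lambda\cdot\nabla\chi\,d^3x=8\zeta(1+\zeta)(1+2\zeta)\int f_z|\nabla\nu|^2d^3x .\tag{32}
$$

We add the quadratic form (22) and extremize, splitting $\mathbf d$ into parts along and across $\tilde{\mathbf p}$. With $\bar y=1-y$, this raises $F$ by $16\zeta(1+\zeta)(1+2\zeta)^2\,Y$ times the average over $\mu$ of

$$
\frac{(1+\zeta)\mu^2}{1+\zeta\mu^2}+\frac{y(1-\mu^2)}{(1+\zeta\mu^2)(1+\bar y\zeta\mu^2)}=\frac{y+\bar y(1+\zeta)\mu^2}{1+\bar y\zeta\mu^2},
$$

where $Y=\int|\nabla\nu|^2(-\Delta)^{-1}|\nabla\nu|^2\,d^3x$. The average is elementary, and we obtain

$$
\boxed{\begin{aligned}
\tilde m(\gamma)=M-\frac{c_a}{16\pi}\Big\{F_h+16(1+\zeta)(1+2\zeta)^2\big[1+\zeta-(1+\bar y\zeta)\mathcal A(\bar y\zeta)\big]Y\Big\}
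\end{aligned}}\tag{33}
$$

up to terms of order $c_aMC^4$. The $Y$ term is the first to distinguish Einstein-Æther from khronometric theory. Its contributions to the sensitivities are

$$
\sigma_Y=\frac{2c_aY}{3\pi M}(1+2y),\qquad \sigma'_Y=-\frac{c_aY}{\pi M}\Big[14(1+2y)+\frac{16}{15}\bar y^2\Big].\tag{34}
$$

### D. Tolman VII Stars and Comparison with Earlier Work

For $\rho\propto1-r^2/R^2$, one has $|\Omega|/M=5C/7$ and

$$
\frac{\mathcal E}{M}=\frac57C+\frac{2815}{3003}C^2,\qquad 
\frac{(I_1,I_2,I_3)}{MC^2}=\Big(\frac{895}{429},\frac{6935}{24024},\frac{15065}{21021}\Big),\qquad \frac{Y}{4\pi MC^3}=0.9800 .
$$

The second-order term of Eq. (29) becomes

$$
\frac{67669\,\alpha_1^2-178976\,\alpha_1\alpha_2+96416\,\alpha_2^2}{25740\,\alpha_1}\Big(\frac\Omega M\Big)^2 ,
$$

and the $y$-dependent part of $\sigma_Y$ becomes $1.793\,(\alpha_1^2/c_\omega)|\Omega/M|^3$. Both agree with the small-coupling limit of the expansion in Ref. [7], which was obtained from the asymptotics of the full field equations. The new result for this profile is

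$$
\frac{\sigma'}{c_a}=-(14.29-4.05\epsilon+0.57\epsilon^2)\,C+(96.67-50.86\epsilon+10.93\epsilon^2-0.81\epsilon^3)\,C^2+O(C^3).\tag{35}
$$

The two terms are comparable at $C\approx0.15$. The truncated series should therefore not be used for NSs, for which Eq. (18) is the appropriate result.

For $x=1$, Eq. (31) shows where the large coefficient comes from. If we replace $\bar h^{zz}$ by 1, then $\chi_h$ depends only on $\nu$. An integration by parts gives

$$F_h=\int\!\sqrt{\bar h}\,\Delta\nu\,\Big[\gamma^2-\frac1{1-v^2N^4}-\nu\Big]d^3x,$$

and hence

$$
\sigma\approx\frac{c_a}{2}\big\langle1-N^4\big\rangle,\qquad \sigma'\approx-\frac{c_a}{2}\big\langle(1-N^4)(1+4N^4)\big\rangle,\tag{36}
$$

where the average is weighted by the Komar mass. The slow convergence comes from expanding $N^8$.

Equation (36) reproduces the $\mathcal E$ and $I_1$ terms of Eq. (30). It omits the $I_2$ term, which is 7% of the second-order coefficient in Eq. (35), and the $Y$ term. For $0.15\le N^4\le0.6$, which covers a typical $1.4M_\odot$ star, it gives $\sigma'\approx-(0.7\text{–}0.8)\,c_a$. This number is an estimate, and we have not bounded its error.

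## VI. BINARY PULSAR OBSERVABLES

Let $X_A=m_A/(m_1+m_2)$, and let $\mathbf w$ be the velocity of the center of mass relative to the Æther. The second sensitivity adds $-\frac18\sum_Am_A\sigma_A'v_A^4$ to the 1PN Lagrangian. The other coefficients of that Lagrangian depend only on the couplings and on $\sigma_A$, and are listed in Eq. (21) of Ref. [7]. Equation (18) thus completes the conservative 1PN dynamics.

**Periastron advance.** In the known expression for the periastron advance [10, 11], the part of the $\sigma'$ contribution that is independent of $\mathbf w$ is

$$
\frac{\delta\dot\omega}{\dot\omega}=-\frac16\big(X_2^3\sigma_1'+X_1^3\sigma_2'\big).\tag{37}
$$

By Eq. (25), it is of order $c_aC$, like the terms in $\sigma$. A consistent strong-field test must therefore include it.

**Precession of the orbital plane.** This effect is controlled by the strong-field parameter $\hat\alpha_2$ [10, 11]. At first order in $c_a$, the coefficients of Ref. [7] give

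$$
\hat\alpha_2=\epsilon\Big(\sigma_1+\sigma_2-\frac{c_a}{2}\Big)+2(x-y)\frac{\sigma_1\sigma_2}{c_a}+X_2\sigma_1'+X_1\sigma_2' .\tag{38}
$$

For a pulsar with a white dwarf companion and $x=1$, this reduces to $\hat\alpha_2=X_2\sigma_1'$. On the branch that allows the largest $c_a$, the whole of $\hat\alpha_2$ is thus set by the quantity calculated here.

**Orbital decay.** By Eq. (1), a body couples to an Æther perturbation through $(d\tilde m/d\gamma)\,\mathbf v$. The radiating dipole moment $-\sum_Am_A\sigma_A\mathbf v_A$ therefore acquires the term $\frac12\sum_Am_A\sigma_A'v_A^2\mathbf v_A$, which also appears in Ref. [12]. At order $w^2$, this multiplies the dipole flux by

$$
1-\frac{\sigma_1'-\sigma_2'}{\sigma_1-\sigma_2}\big[w^2+2(\mathbf w\cdot\mathbf n)^2\big],\tag{39}
$$

where $\mathbf n$ is the unit separation vector. This correction is absent from the decay rates of Refs. [5, 7], although it is of the same order as the $w^2$ terms retained there. It is numerically small, since $w\sim10^{-3}$.

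## VII. CONCLUSIONS AND FUTURE DIRECTIONS

We have extended the calculation of stellar sensitivities from the first coefficient of $\tilde m(\gamma)$ to the second, at any compactness. In the weak field we have obtained the entire function. The results cover the viable parameter space of both Einstein-Æther and khronometric theory, with corrections of relative order $c_a$. They show that $\sigma'$ is not small compared with $\sigma$, so the 1PN dynamics is incomplete without it.

Three extensions are natural. First, Eqs. (15) and (18) can be evaluated for tabulated EoSs and used in timing analyses such as Ref. [11]. Second, the argument of Sec. III shows that the solution through order $v^3$ determines the first four sensitivities. Third, one can turn to black holes. Their background Æther flows inward, so the action contains odd powers of the perturbation, and $\sigma'$ should require a second-order solution.

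## APPENDIX A: EXPANSION OF THE CUBIC TERM

Let $\Delta X=\nu$ and $\Delta\tilde X=X$. Equation (23) gives

$$
\chi_1=\nu+\zeta(2\nu-\epsilon X_{zz})+\dots,\qquad \eta=-\epsilon X_z+\zeta(-2\epsilon X_z+\epsilon^2\tilde X_{zzz})+\dots .
$$

Then $\chi_2=\zeta u_0+\zeta^2u_1+\dots$, with

$$
\begin{aligned}
u_0&=4\nu^2-4\epsilon\nu X_{zz}+\tfrac12\epsilon^2X_{iz}X_{iz}+\tfrac12k_{zz},\\
u_1&=-8\epsilon\nu X_{zz}+4\epsilon^2\nu\tilde X_{zzzz}+2\epsilon^2X_{iz}X_{iz}-\epsilon^3X_{iz}\tilde X_{izzz}+(2\nu-\epsilon X_{zz})^2 .
\end{aligned}
$$

Write $\{f\}=(4\pi)^{-1}\int f\,d^3x$. In spherical symmetry $X_{ij}=\frac13\nu\delta_{ij}+\tau(n_in_j-\frac13\delta_{ij})$, where $n_i$ is the radial unit vector. This and integration by parts give

$$
\begin{gathered}
\{\nu|\nabla\nu|^2\}=-\tfrac12I_1,\qquad \{X_{ij}X_{ij}\Delta\nu\}=I_3,\qquad Q\equiv\{\nu_i\nu_jX_{ij}\}=\tfrac23I_2-\tfrac16I_1,\\
\{\nu\nu_{ij}X_{ij}\}=\tfrac12I_1-Q,\qquad \{\nu_{ij}X_{ik}X_{jk}\}=\tfrac12I_3-Q .
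\end{gathered}
$$

Let $K=\{k_{ii}\Delta\nu\}$. The gauge condition in Eq. (20) implies $\{k_{ij}\nu_{ij}\}=K/2$. Contracting the field equation in Eq. (20) with $\nu\delta_{ij}$ and with $X_{ij}$ gives

$$
K=-2I_1-96\pi\{P\nu\},\qquad \tfrac12K=4Q-32\pi\{P\nu\}.
$$

Eliminating the pressure yields $K=16I_2$.

The integrals do not depend on the direction of $\hat{\mathbf z}$, so we may average over it. We use $\overline{\hat z_i\hat z_j}=\delta_{ij}/3$ and $\overline{\hat z_i\hat z_j\hat z_k\hat z_l}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$ to find

$$
\begin{aligned}
\{u_0\Delta\nu\}&=\big(4-\tfrac43\epsilon\big)I_1+\tfrac83I_2+\tfrac16\epsilon^2I_3,\\
\{u_1\Delta\nu\}&=\big(4-4\epsilon+\tfrac{13}{15}\epsilon^2\big)I_1+\big(\tfrac45\epsilon^2-\tfrac15\epsilon^3\big)I_3,\\
\{u_0\nu_{zz}\}&=\big(\tfrac43-\tfrac{28}{45}\epsilon+\tfrac1{90}\epsilon^2\big)I_1+\big(\tfrac{16}{15}+\tfrac{16}{45}\epsilon-\tfrac2{45}\epsilon^2\big)I_2+\tfrac1{15}\epsilon^2I_3,\\
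\{(\chi_1+\nu)(\partial_z\chi_1)^2\}&=-\tfrac13I_1+\zeta\big[\big(-\tfrac53+\tfrac{41}{90}\epsilon\big)I_1-\tfrac4{45}\epsilon I_2\big].
\end{aligned}
$$

With $\Delta\chi_1=\Delta\nu+\zeta(2\Delta\nu-\epsilon\nu_{zz})$, Eq. (27) becomes

$$
\begin{aligned}
\frac{F^{(3)}}{8\pi}={}&-\zeta\big[(4-\epsilon)I_1+\tfrac83I_2+\tfrac16\epsilon^2I_3\big]\\
&-\zeta^2\big[\big(12-\tfrac{19}{3}\epsilon+\tfrac{31}{30}\epsilon^2-\tfrac1{90}\epsilon^3\big)I_1+\big(\tfrac{16}{3}-\tfrac{16}{15}\epsilon-\tfrac4{15}\epsilon^2+\tfrac2{45}\epsilon^3\big)I_2\\
&\qquad\;\;+\big(\tfrac{17}{15}\epsilon^2-\tfrac4{15}\epsilon^3\big)I_3\big]+O(\zeta^3).
\end{aligned}
$$

Adding Eq. (24) and applying Eq. (13) gives Eqs. (29) and (30).

## APPENDIX B: AN INDEPENDENT CHECK

We compare Eqs. (18) and (30) for $x=y=0$, taking the body to be a thin shell with a flat interior. Set $M=1$ and $s=1-N$, and let $s_0$ be the value of $s$ on the shell. Outside, the first two equations in (15) have the exact solution

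$$
B=\tfrac18(1+N)^3+\kappa(1-N)^3,\qquad A=\frac{\tfrac18(1+N)^3(3N-1)-\kappa(1-N)^3(3N+1)}{2N}.
$$

Matching to the interior, where $A=B$ is constant, gives $\kappa\simeq-(1-\frac23s_0)/(6s_0^2)$. With $j=-2\kappa s^2$, the exterior fields to the required order are

$$
\begin{aligned}
r^2E_1&=2-3j-s\,(6-7j+3j^2),\\
r^2E_2&=\tfrac32(1+j)-s\,\big(\tfrac{15}{4}+3j+\tfrac34j^2\big),\\
r^2E_3&=1-3j-s\,\big(\tfrac74-\tfrac72j+\tfrac34j^2\big),\\
r^2(\xi-\dot\nu A)&=s\,(4-j)-\tfrac{11}{3}s_0 .
\end{aligned}
$$

The last line follows from the other two equations in (15), with $\xi-\dot\nu A$ and $\psi$ continuous at the shell and $\xi=2\psi$ inside. The interior does not contribute to the integrals. Using $Nr^2d\ell=Nr^4\,|ds|$, Eqs. (17) and (18) give

$$
\frac\sigma{c_a}=\frac{11}{6}s_0-\frac{89}{36}s_0^2,\qquad \frac{\sigma'}{c_a}=-\frac{227}{30}s_0+\frac{5317}{180}s_0^2 .
$$

The shell has $\mathcal E=\frac12s_0+\frac14s_0^2$ and $(I_1,I_2,I_3)=(1,\frac18,\frac13)\,s_0^2$. Its stress is anisotropic, but $K=16I_2$ still holds because $\tau=0$ on the shell. Equations (29) and (30) with $\epsilon=1$ then give exactly the same two expressions.
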